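# Poisson involutions, first class functions and the construction of integrable systems by a single reduction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of L.-C. Li's theorem on commuting Hamiltonians and Lax equations for systems realized in symmetric coboundary dynamical Lie algebroids and Poisson groupoids. The original proof performs a Dirac reduction and then a Poisson reduction. We replace both by one restriction of first class functions, and we never compute the bracket of a stable locus. The algebroid and groupoid cases are proved together, and no reduction theorem is quoted.

## 1. Introduction

Classical dynamical r-matrices give rise to Poisson groupoids [EV]. Poisson maps into these groupoids, or into their infinitesimal versions, account for many spin Calogero–Moser and spin Ruijsenaars–Schneider systems [LX], [L1], [L2]. In [L], Li extended this construction to realizations which intertwine two Poisson involutions. His main result is Theorem 3.17 of [L] together with its groupoid counterpart, Theorem 3.20. It states that such a realization descends to a Poisson map between reductions of the stable loci, that the invariant functions commute there, and that their flows obey Lax equations. Our purpose is to prove this result more simply.

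The proof in [L] has three parts. Xu's theory of Dirac submanifolds [X] is first extended so that Poisson maps and momentum maps can be restricted to stable loci. The induced brackets and Hamiltonian vector fields are then calculated, once for algebroids and once for groupoids. Finally the reduced bracket, the reduced map and the reduced flow are obtained from the theorems of Marsden–Ratiu [MR] and Ortega–Ratiu [OR].

Our approach rests on two observations. First, let $N$ be the intersection of the stable locus with a level set of the momentum map. Every function on the reduced space extends locally, by an explicit formula, to a function on the *original* manifold whose Hamiltonian vector field is tangent to $N$. Brackets, maps and flows are therefore all reduced by restriction to $N$. This replaces the first and third parts. Second, the average of an invariant function over the involution is again an invariant function. So the Hamiltonians on the stable locus are restrictions of members of the original family, and their Lax equations are the original ones. This removes the second part.

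The tools are classical. Functions whose Hamiltonian vector fields are tangent to a constraint set are Dirac's first class functions, and correcting a function by multiples of the constraints is also his device [Di]. Their relation to Marsden–Ratiu reduction is explained by Falceto and Zambon [FZ], whose Section 4.1 contains a general criterion close to our Proposition 3.2(c). The bracket on a stable locus is described by invariant extensions in [FV] and [DF], and this description is used in [L]. For the trivial group, our proof of Proposition 3.2 is that of [DF, Theorem 2.1]. Restricting Lax flows to fixed point sets is familiar for constant r-matrices [RS]. Fehér and Pusztai [FP] stressed that the construction of [LX] can be carried out without algebroid theory. Fehér [F] treated Li's second reduction by first class constraints in one example, starting from Li's formula for the induced bracket. What we contribute is the resulting one-step proof of the general theorem.

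Section 2 describes the two target spaces and contains the only calculation involving the r-matrix. Section 3 gives the reduction and proves Li's theorem (Theorem 3.4). Section 4 illustrates it with the equations of Braden and Hone.

## 2. Preliminaries

Manifolds are smooth and finite dimensional, and flows are local flows. We write $V_F=\{F,\cdot\}$ for the Hamiltonian vector field of $F$.

Let $D$ be a Lie group with Lie algebra $\mathfrak d$. A *Hamiltonian $D$-space* is a Poisson manifold $Y$ on which $D$ acts by Poisson maps, with an equivariant map $J:Y\to\mathfrak d^*$ such that $V_{J_Z}=\pm Z_Y$. Here $J_Z=\langle J,Z\rangle$, $Z_Y$ is the vector field generated by $Z\in\mathfrak d$, and the sign is a convention which will play no role. Differentiating the equivariance of $J$ gives
$$Z_YJ_W=J_{[W,Z]}.\tag{2.1}$$

The stable locus (fixed point set) $Y^\kappa$ of an involution $\kappa$ is a closed submanifold with $T_xY^\kappa=\ker(T_x\kappa-1)$. Indeed, take a $T_xY$-valued chart $c$ centered at $x\in Y^\kappa$ with $T_xc=1$. Then $\kappa$ is linear in the chart $\frac12(c+T_x\kappa\circ c\circ\kappa)$, as in Bochner's linearization.

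Now let $H\subset G$ be connected Lie groups and $\iota:\mathfrak h\to\mathfrak g$ the inclusion of their Lie algebras. Let $U\subset\mathfrak h^*$ be a connected $H$-invariant open set, and $R:U\to L(\mathfrak g^*,\mathfrak g)$ an $H$-equivariant classical dynamical r-matrix. These data define the following two Poisson manifolds $P$ [EV], [L1], [L2]. Each comes with maps $\ell:P\to M$ and $\nu:P\to\mathfrak h^*$.

**Case 1. The dual bundle of the coboundary dynamical Lie algebroid.** Here $P=U\times\mathfrak h^*\times\mathfrak g$, $M=\mathfrak g$, $\ell(q,\lambda,\xi)=\xi$ and $\nu(q,\lambda,\xi)=\lambda$. With $\delta_1,\delta_2,\delta$ the partial derivatives in $q,\lambda,\xi$,
$$
\begin{aligned}
\{\varphi,\psi\}={}&-\langle\lambda,[\delta_2\varphi,\delta_2\psi]\rangle-\langle q,[\delta_2\varphi,\delta_1\psi]+[\delta_1\varphi,\delta_2\psi]\rangle\\
&+\langle\delta_1\psi,\iota^*\delta\varphi\rangle-\langle\delta_1\varphi,\iota^*\delta\psi\rangle+\langle dR(q)(\lambda)\delta\varphi,\delta\psi\rangle\\
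&+\langle[\xi,R(q)\delta\varphi-\delta_2\varphi],\delta\psi\rangle-\langle[\xi,R(q)\delta\psi-\delta_2\psi],\delta\varphi\rangle .
\end{aligned}\tag{2.2}
$$

**Case 2. The coboundary dynamical Poisson groupoid.** Here $P=U\times G\times U$, $M=G$, $\ell(u,g,v)=g$ and $\nu(u,g,v)=u-v$. Let $\delta_1,\delta_2$ be the partial derivatives in $u,v$. Let $\langle\nabla\varphi,\eta\rangle$ and $\langle\nabla'\varphi,\eta\rangle$ be the derivatives along $e^{t\eta}g$ and $ge^{t\eta}$. Then
$$
\begin{aligned}
\{\varphi,\psi\}={}&\langle u,[\delta_1\varphi,\delta_1\psi]\rangle-\langle v,[\delta_2\varphi,\delta_2\psi]\rangle
-\langle\iota\delta_1\varphi,\nabla\psi\rangle-\langle\iota\delta_2\varphi,\nabla'\psi\rangle\\
&+\langle\iota\delta_1\psi,\nabla\varphi\rangle+\langle\iota\delta_2\psi,\nabla'\varphi\rangle
+\langle R(v)\nabla'\varphi,\nabla'\psi\rangle-\langle R(u)\nabla\varphi,\nabla\psi\rangle .
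\end{aligned}\tag{2.3}
$$

The group $G$ acts on $M$ by the adjoint action or by conjugation. The group $H$ acts on $P$ by this action on $M$ and by the coadjoint action on the other two factors. Putting $\varphi=\langle\nu,Z\rangle$ gives $V_\varphi=Z_P$ in (2.2) and $V_\varphi=-Z_P$ in (2.3). Thus $P$ is a Hamiltonian $H$-space with momentum map $\nu$.

Let $I(M)$ be the ring of $G$-invariant functions on $M$. In Case 1 we also write $\nabla f$ for $df$. The next calculation goes back to [LX], [L1], [L2].

**Proposition 2.1.** *Let $f\in I(M)$ and $a=\nabla f\circ\ell$. In Cases 1 and 2 respectively,*
$$V_{f\circ\ell}=\bigl(\iota^*a,\ 0,\ [\xi,R(q)a]+dR(q)(\lambda)a\bigr),\tag{2.4}$$
$$V_{f\circ\ell}=\bigl(\iota^*a,\ T_el_g\,R(v)a-T_er_g\,R(u)a,\ \iota^*a\bigr).\tag{2.5}$$
*In both cases $\{f_1\circ\ell,f_2\circ\ell\}=0$ on $\nu^{-1}(0)$ for all $f_1,f_2\in I(M)$.*

*Proof.* For $\varphi=f\circ\ell$ we have $\delta_1\varphi=\delta_2\varphi=0$. Invariance of $f$ makes the last term of (2.2) vanish, and it gives $\nabla'\varphi=\nabla\varphi$ in (2.3). The remaining terms are (2.4) and (2.5). Where $\nu=0$, the $M$-component of either vector field is tangent to a $G$-orbit, so it annihilates $I(M)$. $\square$

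## 3. Reduction by first class functions and construction of integrable systems in one step

We first carry out the reduction for an arbitrary Hamiltonian space. We then apply it to the source and the target of a realization.

Let $(Y,J)$ be a Hamiltonian $D$-space and $\kappa$ a Poisson involution of $Y$ which commutes with $D$. Fix $\mu\in\mathfrak d^*$, with coadjoint isotropy group $D_\mu$. Suppose that $N=Y^\kappa\cap J^{-1}(\mu)$ is a submanifold with
$$T_xN=\ker(T_x\kappa-1)\cap\ker T_xJ.\tag{3.1}$$
This holds, for example, when $\mu$ is a regular value of $J|_{Y^\kappa}$. Put $Y^\kappa_\mu=N/D_\mu$. As usual, its smooth functions are the $D_\mu$-invariant smooth functions on $N$. The action need not be free or proper.

**Definition 3.1.** A function $F$ on a $\kappa$-stable open subset of $Y$ is *adapted* if $F\circ\kappa=F$ and $Z_YF$ vanishes on $N$ for every $Z\in\mathfrak d$.

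**Proposition 3.2.** (a) *An adapted function $F$ is first class, that is, $V_F$ is tangent to $N$.*

(b) *Every $k\in C^\infty(Y^\kappa_\mu)$ has an adapted extension near each point of $N$.*

(c) *For adapted local extensions $F_i$ of $k_i$, the formula*
$$\{k_1,k_2\}=\{F_1,F_2\}|_N\tag{3.2}$$
*defines a Poisson bracket on $C^\infty(Y^\kappa_\mu)$.*

*Proof.* (a) Let $x\in N$. The Poisson map $\kappa$ preserves $F$, so $T_x\kappa$ fixes $V_F(x)$. Also $V_FJ_Z=\mp Z_YF$ vanishes at $x$. Now use (3.1).

(b) The skew form $\langle\mu,[\cdot,\cdot]\rangle$ on $\mathfrak d$ has kernel $\mathfrak d_\mu=\operatorname{Lie}(D_\mu)$. So a complement of $\mathfrak d_\mu$ has bases $(Z_i)$, $(W_j)$ with $\langle\mu,[W_j,Z_i]\rangle=\delta_{ij}$. Take any extension $K$ of $k$ to a $\kappa$-stable neighborhood of the given point, and set
$$K'=K-\sum_j\bigl(J_{W_j}-\langle\mu,W_j\rangle\bigr)\,(Z_j)_YK .$$
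On $N$ we have $K'=k$, and $(Z_i)_YK'=0$ by (2.1). For $Z\in\mathfrak d_\mu$ the field $Z_Y$ is tangent to $N$, so $Z_YK'=Z_Yk=0$ there too. The average $\frac12(K'+K'\circ\kappa)$ agrees with $K'$ on $Y^\kappa$, which contains the $D$-orbits through $N$. It is therefore an adapted extension of $k$.

(c) By (a),
$$\{F_1,F_2\}|_N=V_{F_1}k_2=-V_{F_2}k_1.\tag{3.3}$$
Hence (3.2) depends on neither extension and defines a function on all of $N$. It is skew-symmetric and a derivation in each argument. An element of $D_\mu$ is a Poisson map which carries adapted extensions of $k_i$ to adapted extensions of $k_i$, so $\{k_1,k_2\}$ is $D_\mu$-invariant. Finally, (3.3) gives
$$\{k_1,\{k_2,k_3\}\}=V_{F_1}\bigl(\{F_2,F_3\}|_N\bigr)=\{F_1,\{F_2,F_3\}\}|_N,$$
and the Jacobi identity follows from that of $Y$. $\square$

When $D$ is trivial, (3.2) is a Poisson bracket on $Y^\kappa$. It is the induced bracket of [X] and [L], which is defined by projecting the Poisson tensor with $pr=\frac12(1+T\kappa)$. Indeed, a $\kappa$-invariant $F$ satisfies $dF=dF\circ pr$ along $Y^\kappa$. By (3.3),
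$$V_{F|_{Y^\kappa}}=V_F|_{Y^\kappa}\qquad\text{whenever }F\circ\kappa=F.\tag{3.4}$$
For general $D$ we recover the bracket obtained in two stages in [L, (3.26)].

**Corollary 3.3.** *The bracket (3.2) is the unique bracket on $C^\infty(Y^\kappa_\mu)$ such that*
$$\{k_1,k_2\}=\{k_1',k_2'\}_{Y^\kappa}\big|_N\tag{3.5}$$
*for all local extensions $k_i'$ of $k_i$ to $Y^\kappa$ whose differentials at points of $N$ vanish on the tangent spaces of the $D$-orbits.*

*Proof.* Locally, these $k_i'$ are exactly the restrictions to $Y^\kappa$ of adapted extensions $F_i$: given $k_i'$, extend it to $Y$ and average over $\kappa$. So they exist, and the right side of (3.5) is $\{F_1,F_2\}|_N$. $\square$

We come to the setting of Li's theorem. Let $s$ be an involutive anti-automorphism of $\mathfrak g$ which preserves $\mathfrak h$. Write $s_{\mathfrak h}=s|_{\mathfrak h}$, assume $s_{\mathfrak h}^*U=U$, and put $\mathfrak h_s^*=\ker(s_{\mathfrak h}^*+1)$. Let $S:M\to M$ be $s$ itself in Case 1, and an anti-automorphism of $G$ integrating $s$ in Case 2. Define an involution $\sigma$ of $P$ by
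$$\sigma(q,\lambda,\xi)=(s_{\mathfrak h}^*q,\,-s_{\mathfrak h}^*\lambda,\,s\xi),\qquad\text{resp.}\qquad\sigma(u,g,v)=(s_{\mathfrak h}^*v,\,S(g),\,s_{\mathfrak h}^*u).$$

Let $D\subset H$ be a Lie subgroup, $(X,J)$ a Hamiltonian $D$-space with a Poisson involution $\kappa$, and $\rho:X\to P$ a Poisson map. For $\mu\in\mathfrak d^*$ put
$$N=X^\kappa\cap J^{-1}(\mu),\qquad N_0=P^\sigma\cap\nu^{-1}(0).$$
The hypotheses are:

**A1.** $\sigma$ is a Poisson map, and $\sigma\circ\rho=\rho\circ\kappa$.

**A2.** $\rho$ is $D$-equivariant.

**A3.** The actions of $D$ commute with $\kappa$ and $\sigma$.

**A4.** The restriction map $\mathfrak h^*\to\mathfrak d^*$ is injective on $\mathfrak h_s^*$.

**A5.** $\mu$ is a regular value of $J|_{X^\kappa}$, and $\rho(N)\subset N_0$.

These follow from A1–A5 of [L] in Case 1 and from G1–G5 of [L] in Case 2. There $X$ is a Hamiltonian $H$-space and $\rho$ is $H$-equivariant, and we keep only the action of $D$ and its momentum map. Li writes the fourth condition as $\mathfrak h_s^*\subset\mathfrak d^*$ in Case 1. In Case 2 he asks that $u-s_{\mathfrak h}^*u\in\mathfrak d^*$ for $u\in U$, which is the same inclusion because these vectors span $\mathfrak h_s^*$.

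Let $\pi_\mu:N\to X^\kappa_\mu=N/D_\mu$ and $\pi_0:N_0\to P^\sigma_0=N_0/D$ be the projections. Write $\rho|_{X^\kappa}=(m,\tau,L)$ in Case 1 and $\rho|_{X^\kappa}=(m_1,L,m_2)$ in Case 2. For $f\in I(M)$, let $\bar f$ be the function on $P_0^\sigma$ defined by $f\circ\ell|_{N_0}$.

**Theorem 3.4** (Li). *Assume A1–A5. Then $X^\kappa_\mu$ and $P^\sigma_0$ carry unique Poisson structures satisfying (3.5), and there is a unique Poisson map $\widehat\rho:X^\kappa_\mu\to P^\sigma_0$ with $\widehat\rho\circ\pi_\mu=\pi_0\circ\rho|_N$. Moreover:*

(a) *The functions $\widehat\rho^{\,*}\bar f$, $f\in I(M)$, Poisson commute.*

(b) *For $f\in I(M)$, let $\phi_t$ be the Hamiltonian flow of $f\circ L$ on $X^\kappa$, and put $a=\frac12\bigl(\nabla f(L)+s^*\nabla f(L)\bigr)$. Along $\phi_t$ we have, in Case 1,*
$$\dot m=\iota^*a,\qquad\dot\tau=0,\qquad\dot L=[L,R(m)a]+dR(m)(\tau)a,\tag{3.6}$$
*where the last term vanishes on $N$. In Case 2,*
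$$\dot m_1=\dot m_2=\iota^*a,\qquad\dot L=T_el_L\,R(s_{\mathfrak h}^*m_1)a-T_er_L\,R(m_1)a.\tag{3.7}$$

(c) *The flow $\phi_t$ preserves $N$ and descends to a Hamiltonian flow $\phi_t^{red}$ of $\widehat\rho^{\,*}\bar f$ on $X^\kappa_\mu$. The Hamiltonian flow $\psi_t$ of $f\circ\ell$ on $P^\sigma$ preserves $N_0$, and*
$$\widehat\rho\circ\phi_t^{red}\circ\pi_\mu=\pi_0\circ\psi_t\circ\rho|_N .$$

*Proof.* By A3 and A5, Proposition 3.2 applies to $(X,\kappa,J,\mu)$. On $P^\sigma$, the map $\nu$ is a submersion into $\mathfrak h_s^*$. In Case 1 it is the projection onto a factor, and in Case 2 it is $(u,g,s_{\mathfrak h}^*u)\mapsto(1-s_{\mathfrak h}^*)u$. By A4, restricting its values to $\mathfrak d$ changes neither its zero set nor the kernel of its differential. So (3.1) holds for $N_0$, and Proposition 3.2 also applies to the $D$-space $P$ at the value $0$. Corollary 3.3 now gives the two Poisson structures.

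By A2 and A5, $\rho$ induces a unique map $\widehat\rho$ of the quotients. If $F$ is adapted on $P$, then $F\circ\rho$ is adapted on $X$: it is $\kappa$-invariant by A1, and $Z_X(F\circ\rho)=(Z_PF)\circ\rho$ vanishes on $N$. Restricting the identity $\{F_1\circ\rho,F_2\circ\rho\}=\{F_1,F_2\}\circ\rho$ to $N$ shows that $\widehat\rho$ is Poisson.

Next, $S$ permutes the $G$-orbits in $M$. In Case 1 this follows from $s\circ\operatorname{Ad}_{\exp\eta}=\operatorname{Ad}_{\exp(-s\eta)}\circ s$ and the connectedness of $G$. In Case 2 it follows from $S(hgh^{-1})=S(h)^{-1}S(g)S(h)$. Therefore
$$f^S:=\tfrac12(f+f\circ S)\in I(M)\qquad\text{for all }f\in I(M).$$
Since $\ell\circ\sigma=S\circ\ell$, the function $E_f=f^S\circ\ell$ is invariant under both $\sigma$ and $D$, and it equals $f\circ\ell$ on $P^\sigma$. Thus $E_f$ and $E_f\circ\rho$ are adapted extensions of $\bar f$ and $\widehat\rho^{\,*}\bar f$.

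(a) Proposition 2.1, applied to $f_1^S$ and $f_2^S$, gives $\{\bar f_1,\bar f_2\}=\{E_{f_1},E_{f_2}\}|_{N_0}=0$. Pull this back by $\widehat\rho$.

(b) By (3.4), $\phi_t$ and $\psi_t$ are restrictions of the flows of $V_{E_f\circ\rho}$ and $V_{E_f}$. As $\rho$ is Poisson,
$$\rho\circ\phi_t=\psi_t\circ\rho\quad\text{on }X^\kappa.\tag{3.8}$$
At fixed points of $S$ we have $\nabla(f\circ S)=s^*\nabla f$. In Case 1 this is the chain rule, and in Case 2 it follows from $S(e^{t\eta}g)=ge^{ts\eta}$ and $\nabla'f=\nabla f$. Hence $\nabla f^S(L)=a$, and (3.6), (3.7) are (2.4), (2.5) for the function $f^S$. On $N$ we have $\tau=0$ by A5.

(c) By Proposition 3.2(a), $V_{E_f\circ\rho}$ and $V_{E_f}$ are tangent to the closed submanifolds $N$ and $N_0$. They are $D$-invariant because their Hamiltonians are. So their flows preserve $N$ and $N_0$ and descend to the quotients. For $k\in C^\infty(X^\kappa_\mu)$, (3.3) gives
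$$\frac{d}{dt}\,k\circ\phi^{red}_t=\{\widehat\rho^{\,*}\bar f,k\}\circ\phi^{red}_t .$$
The last assertion follows by restricting (3.8) to $N$ and applying $\pi_0$. $\square$

Theorems 3.15 and 3.18 of [L], which are proved separately there, are special cases.

**Corollary 3.5.** *If $\mathfrak h_s^*=0$ and A1 holds, then the functions $f\circ L$, $f\in I(M)$, Poisson commute on $X^\kappa$. This applies in particular to $X=P$, $\kappa=\sigma$, $\rho=\mathrm{id}$.*

*Proof.* Take $D$ trivial. Then $N=X^\kappa$, $N_0=P^\sigma$, and A2–A5 hold automatically. $\square$

**Remark 3.6.** (a) In [L, Theorem 3.17(b)] the term involving $dR$ is printed without the factor $\frac12$ contained in our $a$. Formula (3.7) of [L] shows that this is a misprint. It does not affect the equations on $N$.

(b) Only local extensions were used, so the proof holds unchanged in the holomorphic category.

(c) In the Calogero–Moser examples of [L], $X$ is finite dimensional and $\mathfrak g$ is a loop algebra. The conclusions on $X^\kappa$ and $X^\kappa_\mu$ follow in the same way. They require Proposition 3.2 only for $X$. From the target they require only (2.2) and the identity $\{\varphi\circ\rho,\psi\circ\rho\}=\{\varphi,\psi\}\circ\rho$, for $\varphi=E_f$ and $\psi$ either linear or of the same form.

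(d) We did not need the restriction theorem for general Dirac submanifolds [L, Theorem 3.3], but it too has a short proof. Let $Q_i\subset(P_i,\Pi_i)$ be Dirac submanifolds with projections $pr_i:T_{Q_i}P_i\to TQ_i$, so that the induced tensors are $pr_i(\Pi_i)$. The hypotheses on the Poisson map $\phi:P_1\to P_2$ say that $\phi(Q_1)\subset Q_2$ and $T\phi\circ pr_1=pr_2\circ T\phi$. Hence $T\phi(pr_1\Pi_1)=pr_2(T\phi\,\Pi_1)=pr_2\Pi_2$, and $\phi|_{Q_1}$ is Poisson.

## 4. Spin Ruijsenaars–Schneider models and the equations of Braden and Hone

We end with the example of [L, Section 5], whose equations can now be read off without the bracket of the stable locus.

Regard $G=GL(n,\mathbb C)$ as a real group, with the pairing $2\operatorname{Re}\operatorname{tr}(\xi\eta)$ on $\mathfrak g$. Let $H$ be the diagonal subgroup and $D$ its unitary part. Let $s$ and $S$ be Hermitian conjugation, and let
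$$R(q)\xi=-\tfrac12\sum_{i\ne j}\coth\bigl(\tfrac12(q_i-q_j)\bigr)\,\xi_{ij}e_{ij}$$
on the set $U$ of diagonal $q$ where it is finite. Then $s^*=s$ and $sR(q)s^*=-R(s_{\mathfrak h}^*q)$, a condition which makes $\sigma$ Poisson [X].

Take $X=P$ as in Case 2, with $\kappa=\sigma$, $\rho=\mathrm{id}$ and $\mu=0$. Both $\mathfrak h_s^*$ and $\mathfrak d$ consist of the imaginary diagonal matrices. The momentum map on the stable locus is the submersion $(u,g,\bar u)\mapsto u-\bar u$, and A1–A5 hold. The set $N$ consists of the points $(q,g,q)$ with $q$ real and $g$ Hermitian.

For $f_j(g)=\frac2j\operatorname{Re}\operatorname{tr}g^j$ we have $a=g^j$. By Theorem 3.4 these functions commute on $N/D$, and their flows on $N$ are
$$\dot q_i=(g^j)_{ii},\qquad\dot g=[g,R(q)g^j].$$
For $j=1$ these are, up to normalization, the equations which Braden and Hone [BH] derived from affine Toda solitons.
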